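\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\inc}{\nsim}
\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\RW}{R^{\mathrm{width}}}

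\title{The width Ramsey problem for partially ordered sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a finite poset of width $w$. How wide must a poset $Q$ be if every blue/red coloring of its vertices contains a monochromatic induced copy of $P$? Kierstead and Trotter raised this question in 1987. A lexicographic product shows that width $w^2$ always suffices, whereas the known lower bounds were linear in $w$.

We prove that in the worst case the answer is exactly $w^2$, for every $w$. More generally, for $r$ colors and target posets of widths $k_1,\dots,k_r$, the answer is exactly $k_1k_2\cdots k_r$. The extremal posets can be chosen to be interval orders of dimension at most $2$, so the result also holds for permutations. Our colorings are assembled from blockers, which loosely resemble those that Axenovich and Winter developed for Boolean lattices.
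\end{abstract}

\section{Introduction}

\subsection{Brief introduction to the width Ramsey problem}

If $2w-1$ pairwise incomparable elements are colored blue and red, then $w$ of them receive the same color. Thus, to force a monochromatic antichain, it is enough to double the width. There is also a construction which forces a monochromatic copy of an arbitrary poset $P$. Replace every element of $P$ by a copy of $P$, called a \textit{blob}. Either some blob is entirely blue, or we can pick a red element from each blob, and these elements form a red copy of $P$. This construction squares the width.

Squaring the width looks wasteful. Only the width of the host is restricted, so the host may be arbitrarily tall and may contain an enormous number of overlapping copies of $P$. We show that this freedom does not help: for suitable $P$, the width of the blob construction cannot be reduced even by $1$.

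\subsection{Basic definitions}\label{sec:def}

All posets in this paper are finite, and their elements are called \textit{vertices}. Subposets are always induced. A \textit{copy} of $P$ in $Q$ is a subposet of $Q$ isomorphic to $P$. We write $X\inc Y$ if neither $X\le Y$ nor $Y\le X$. The \textit{width} $w(Q)$ is the size of a largest antichain of $Q$, with $w(\varnothing)=0$. For subposets $\cC$ and $\cD$, the notation $\cC<\cD$ means that $X<Y$ for all $X\in\cC$ and $Y\in\cD$. We let $\N=\{1,2,\dots\}$ and $[r]=\{1,\dots,r\}$.

\paragraph{Width Ramsey number.}
Let $P_1,\dots,P_r$ be non-empty posets. We write $Q\to(P_1,\dots,P_r)$ if for every coloring $c\colon Q\to[r]$, there are an $i\in[r]$ and a copy of $P_i$ in $Q$ whose vertices all have color $i$. Let
\[
\RW(P_1,\dots,P_r)=\min\{w(Q): ~ Q\to(P_1,\dots,P_r)\},
\]
and
\[
f(w)=\max\{\RW(P,P): ~ P\text{ is a poset of width }w\}.
\]

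\paragraph{Combs.}
For $k,m\in\N$, we define the \textit{comb} $T_{k,m}$ recursively. The comb $T_{1,m}$ is a single vertex. For $k\ge2$, the comb $T_{k,m}$ consists of vertices $X_1,\dots,X_m$, called the \textit{spine}, and disjoint copies $\cT_1,\dots,\cT_m$ of $T_{k-1,m}$, called the \textit{teeth}, such that
\begin{itemize}
\item $X_a\inc X_{a+1}$, and $X_a<X_b$ whenever $b\ge a+2$,
\item $X_a$ is incomparable to every vertex of its tooth $\cT_a$, and
\item $\cT_a<\cT_b$, \ $\cT_a<\{X_b\}$, and $\{X_a\}<\cT_b$ whenever $a<b$.
\end{itemize}
We verify in Lemma \ref{lem:comb} that this defines a poset of width $k$.

\subsection{Background and known results}

Ramsey properties of finite posets were investigated by Ne\v{s}et\v{r}il and R\"odl \cite{NR}. Kierstead and Trotter \cite{KT} studied how large a Ramsey host has to be in terms of its size, height, or width, and posed the problem of determining $f(w)$. The two examples above give
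\[
2w-1\le f(w)\le w^2 .
\]
Kierstead and Trotter showed that the first inequality is strict for $w\ge2$, which settles the case $w=2$. To our knowledge, no superlinear lower bound on $f(w)$ has been published. The problem is mentioned among related questions in Winter's thesis \cite[Section 1.6]{Winter}.

The width of a poset is the clique number of its incomparability graph. For general graphs, the clique number does not have to grow at all. Folkman \cite{Folkman} proved that for every graph $G$ there is a graph with the same clique number in which every blue/red vertex coloring contains a monochromatic induced copy of $G$.

Most of the recent quantitative work on posets concerns hosts that are Boolean lattices. Axenovich and Walzer \cite{AW} used the blob construction to show that a Boolean lattice of dimension $n^2+2n$ forces a monochromatic Boolean lattice of dimension $n$. In that setting the construction is not optimal, since Axenovich and Winter lowered the dimension to $n^2-(1-o(1))n\log_2 n$, see \cite[Chapter 7]{Winter}. Gajdzica, Hodor, and Micek \cite{GHM} recently gave a lower bound of order $(n/\log n)^{3/2}$.

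\subsection{Summary of results}

Our main result solves the problem of Kierstead and Trotter.

\begin{theorem}\label{thm:main}
For every $w\in\N$, \ $f(w)=w^2$.
\end{theorem}

\noindent It is a special case of an exact off-diagonal result for any number of colors.

\begin{theorem}\label{thm:multi}
Let $r,k_1,\dots,k_r\in\N$, and let $n=k_1k_2\cdots k_r$.
\begin{enumerate}[label=(\roman*)]
\item If $w(P_i)=k_i$ for every $i\in[r]$, then $\RW(P_1,\dots,P_r)\le n$.
\item If $m\ge(400rn)^n$, then $\RW(T_{k_1,m},\dots,T_{k_r,m})=n$.
\end{enumerate}
\end{theorem}

\noindent Part (i) is the known blob construction, and our contribution is the lower bound in part (ii). In particular, with $r$ colors, some poset of width $w$ requires a host of width $w^r$.

Combs have order dimension at most $2$, so they can be encoded by permutations. This gives a sharp result on \textit{merges} of pattern-avoiding permutations, a topic studied by Jel\'inek and Valtr \cite{JV}. A sequence \textit{avoids} a permutation $\pi$ if none of its subsequences is order-isomorphic to $\pi$. Let $d(\pi)$ be the length of a longest decreasing subsequence of $\pi$.

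\begin{corollary}\label{cor:perm}
Let $w,r\in\N$. There is a permutation $\pi$ with $d(\pi)=w$ such that every permutation $\sigma$ with $d(\sigma)<w^r$ can be partitioned into $r$ subsequences that avoid $\pi$. There is no such $\pi$ if the condition on $\sigma$ is relaxed to $d(\sigma)\le w^r$.
\end{corollary}

Our blockers are named after, and loosely resemble, the \textit{blockers} of Axenovich and Winter \cite{QnV,QnN}, as presented in Sections 3.3, 4.3, and 4.5 of \cite{Winter}. There, the copies of a large Boolean lattice are sorted into classes, and each class is destroyed by its own transversal, which contains no copy of the second forbidden poset. The transversals are placed so that they cannot form that poset together. We use different classes and a different kind of blocker, since our hosts have no coordinates. We also use the term \textit{phases} from \cite[Section 6.4]{Winter}. None of the results of these works is needed in our proofs.

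Section \ref{sec:prelim} collects tools on convex subposets, combs, phases, and layers. In Section \ref{sec:blockers}, we introduce blockers and prove that they exist. Section \ref{sec:proof} contains the coloring and the proofs of the three results above.

\section{Preliminary tools}\label{sec:prelim}

\subsection{Convex subposets}

Let $Q$ be a poset. For $Z\le Z'$, the \textit{interval} $[Z,Z']$ is the subposet $\{X\in Q: Z\le X\le Z'\}$. A subposet $\cC$ is \textit{convex} if it contains $[Z,Z']$ whenever $Z,Z'\in\cC$ and $Z\le Z'$. Intervals are convex, and so are intersections of convex subposets. A \textit{down-set} is a subposet $\cD$ such that $X\le Y$ and $Y\in\cD$ imply $X\in\cD$. The difference of two down-sets is convex. Let
\[
\Inc(Z)=\{X\in Q: ~ X\inc Z\}\qquad\text{and}\qquad \Inc(Z,Z')=\Inc(Z)\cap\Inc(Z').
\]

\begin{lemma}\label{lem:inc}
Let $Z\le Z'$ be vertices of $Q$.
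\begin{enumerate}[label=(\roman*)]
\item $\Inc(Z,Z')$ is convex.
\item $w([Z,Z'])+w(\Inc(Z,Z'))\le w(Q)$.
\item If $X\notin\Inc(Z,Z')$, then $X\ge Z$ or $X\le Z'$.
\end{enumerate}
In particular, $\Inc(Z)=\Inc(Z,Z)$ is convex and has width at most $w(Q)-1$.
\end{lemma}

\begin{proof}
Suppose that $X\le Y\le X'$ and that $U$ is incomparable to both $X$ and $X'$. Then $U\inc Y$, because $U\le Y$ would give $U\le X'$, and $U\ge Y$ would give $U\ge X$. Thus, $\Inc(U)$ is convex for every vertex $U$, which implies (i). The same observation shows that every vertex of $\Inc(Z,Z')$ is incomparable to every vertex of $[Z,Z']$, which implies (ii).

In (iii), the vertex $X$ is comparable to $Z$ or to $Z'$. In the first case, $X\ge Z$ or $X\le Z\le Z'$. In the second case, $X\le Z'$ or $X\ge Z'\ge Z$.
\end{proof}

We also need the following classical result.

\begin{theorem}[Dilworth \cite{Dilworth}]\label{thm:dilworth}
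Every poset of width at most $N$ is a union of at most $N$ chains.
\end{theorem}

\subsection{Properties of combs}

A poset is an \textit{interval order} if its vertices can be represented by closed real intervals such that $X<Y$ exactly when the interval of $X$ lies strictly to the left of the interval of $Y$. A poset has \textit{order dimension at most $2$} if its order is the intersection of two linear orders. By a theorem of Dushnik and Miller \cite{DM}, this holds if and only if its incomparability graph has a transitive orientation.

\begin{lemma}\label{lem:comb}
Let $k,m,M\in\N$.
\begin{enumerate}[label=(\roman*)]
\item $T_{k,m}$ is an interval order of width $k$ and of order dimension at most $2$.
\item $T_{k,M}$ contains a copy of $T_{k',m}$ whenever $1\le k'\le k$ and $m\le M$.
\item Let $k\ge2$, and let $X_1,\dots,X_M$ be the spine of a copy $\cT$ of $T_{k,M}$ in a poset $Q$. If a convex subposet $\cC$ of $Q$ contains $X_a$ and $X_b$, where $b\ge a+m+3$, then $\cC\cap\cT$ contains a copy of $T_{k,m}$.
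\end{enumerate}
\end{lemma}

\begin{proof}
We show (i) by induction on $k$, the case $k=1$ being trivial. Represent $X_a$ by the real interval $[3a,3a+3]$, and represent $\cT_a$ by a scaled interval representation of $T_{k-1,m}$ inside $[3a+1,3a+2]$. This gives exactly the relations listed in Section \ref{sec:def}. An antichain that meets $\cT_a$ lies in $\cT_a\cup\{X_a\}$, and an antichain inside the spine has at most $2$ vertices. Hence, the width is $k$.

To bound the dimension, orient the incomparability graph of each tooth transitively. Make $X_a$ a source if $a$ is odd, and a sink if $a$ is even. In a directed path with two edges, the middle vertex belongs to some tooth $\cT_a$, so the path lies in $\cT_a\cup\{X_a\}$. On this set the orientation is transitive, since $X_a$ is a source or a sink adjacent to all other vertices. Thus, the entire orientation is transitive.

For (ii), keep the first $m$ spine vertices and, by induction, a copy of $T_{k-1,m}$ in each of their teeth. This is a copy of $T_{k,m}$. Passing to a tooth decreases $k$ by $1$.

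For (iii), the $m$ vertices $X_{a+2},\dots,X_{a+m+1}$ and their teeth lie in $[X_a,X_b]\subseteq\cC$. By (ii), each of these teeth contains a copy of $T_{k-1,m}$.
\end{proof}

\subsection{Phases and Phase Lemma}

We shall cover parts of the host by a bounded number of convex subposets, each of which we know how to color. These subposets may overlap, so we refine the cover to a partition.

Let $\cC_1,\dots,\cC_s$ be convex subposets of a poset $\cS$. For $X\in\cS$ and $\ell\in[s]$, let
\[
p_\ell(X)=\begin{cases}
1, & \text{ if } X\in\cC_\ell,\\
2, & \text{ if } X\notin\cC_\ell\text{ and } X>Z\text{ for some }Z\in\cC_\ell,\\
0, & \text{ otherwise.}
\end{cases}
\]
The \textit{phases} of $\cS$ with respect to $\cC_1,\dots,\cC_s$ are the non-empty classes of vertices on which the vector $(p_1,\dots,p_s)$ is constant.

\begin{lemma}[Phase Lemma]\label{lem:phase}
Consider the phases of $\cS$ with respect to convex subposets $\cC_1,\dots,\cC_s$.
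\begin{enumerate}[label=(\roman*)]
\item A phase that meets $\cC_\ell$ is contained in $\cC_\ell$.
\item If $k,m\in\N$ and $M\ge(2s+2)(m+3)$, then every copy of $T_{k,M}$ in $\cS$ contains a copy of $T_{k,m}$ that lies in a single phase.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds by definition. For (ii), we first show that $X\le Y$ implies $p_\ell(X)\le p_\ell(Y)$. If $p_\ell(X)\ge1$, then $Z\le X\le Y$ for some $Z\in\cC_\ell$, so $p_\ell(Y)\ge1$. If $p_\ell(X)=2$, then in addition $Y\notin\cC_\ell$, because otherwise convexity would give $X\in\cC_\ell$. So $p_\ell(Y)=2$ in this case.

It follows that every phase is convex. Moreover, along a chain, the sum $p_1+\dots+p_s\in\{0,\dots,2s\}$ strictly increases whenever the phase changes. Therefore, a chain meets at most $2s+1$ phases.

If $k=1$, there is nothing to prove. If $k\ge2$, let $X_1,\dots,X_M$ be the spine of the given copy. The vertices $X_{1+\ell(m+3)}$, $0\le \ell\le 2s+1$, form a chain on $2s+2$ vertices, so two of them are in the same phase. We apply Lemma \ref{lem:comb}~(iii) to that phase.
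\end{proof}

\subsection{Layers and segments}\label{sec:layers}

The next lemma is a version of the standard breadth-first layering of the incomparability graph.

\begin{lemma}\label{lem:layers}
Let $Q$ be a poset of width $N\ge2$. Then $Q$ can be partitioned into non-empty \emph{layers} $\cL_1,\dots,\cL_h$ such that
\begin{enumerate}[label=(\roman*)]
\item $\cL_1\cup\dots\cup\cL_t$ is a down-set for every $t$,
\item $\cL_t<\cL_{t'}$ whenever $t'\ge t+2$, and
\item each layer is covered by at most $N$ convex subposets of width at most $N-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cD_0=\varnothing$. Suppose that a down-set $\cD_t\neq Q$ has been defined. A vertex outside $\cD_t$ is not smaller than any vertex of $\cD_t$. So, either it is incomparable to some maximal vertex of $\cD_t$, or it is larger than all vertices of $\cD_t$. If there are vertices of the first kind, let $\cL_{t+1}$ consist of all of them. Otherwise, let $\cL_{t+1}$ consist of one minimal vertex of $Q\setminus\cD_t$. Let $\cD_{t+1}=\cD_t\cup\cL_{t+1}$.

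In the first case, $Q\setminus\cD_{t+1}$ is the set of vertices larger than all of $\cD_t$, so $\cD_{t+1}$ is a down-set. In the second case, $\cD_{t+1}$ is a down-set by minimality of the added vertex. This proves (i). In both cases $\cD_t<Q\setminus\cD_{t+1}$, which proves (ii).

For (iii), note that $\cD_t$ has at most $N$ maximal vertices $Z$. In the first case, the corresponding subposets $\Inc(Z)$ cover $\cL_{t+1}$, and Lemma \ref{lem:inc} applies. In the second case, $\cL_{t+1}$ itself is convex and has width $1\le N-1$.
\end{proof}

Given such layers, we group them from the bottom upwards into \textit{segments} $\cS_1,\cS_2,\dots$. Each segment is the union of $15$ consecutive layers, except that the last one may have fewer. A segment with $15$ layers is \textit{full}. By Lemma \ref{lem:layers}~(i), segments are convex, and if $X\le Y$, then the layer of $X$ is not later than the layer of $Y$. By Lemma \ref{lem:layers}~(ii), incomparable vertices lie in the same layer or in consecutive layers.

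\section{Blockers}\label{sec:blockers}

Throughout this section, $Q$ is a poset of width $N\ge2$ with fixed layers and segments.

\subsection{Definition and example of blockers}

\textbf{Outline of the proof idea for Theorem \ref{thm:multi}:}
Consider two colors, and suppose that we want to avoid a blue comb of width $j$ and a red comb of width $K$, where $N<jK$. By induction on $N$, we can color each segment so that it contains no long comb of either kind. The spine of a much longer blue comb then has to cross many segments, and it remains to stop it in one of them.

A subposet of width less than $K$ can be colored entirely red. If a few such subposets meet all spines crossing a segment, we have achieved this goal. On the other hand, an interval that is incomparable to a subposet of width at least $K$ has width at most $N-K<(j-1)K$. By induction, it can be colored without a red comb of width $K$ and without a blue comb of width $j-1$, so it cannot accommodate a blue \textit{tooth}. A blocker combines these two obstacles.

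\medskip
A \textit{path} in $Q$ is a sequence of vertices in which any two consecutive vertices are incomparable. A path \textit{crosses} a segment $\cS$ if its first vertex lies in an earlier segment than $\cS$ and its last vertex lies in a later segment than $\cS$. Only full segments can be crossed.

Let $K\in\N$. A \textit{$K$-blocker} of a segment $\cS$ is a pair $(\cA,\cB)$ of subposets of $\cS$ such that
\begin{enumerate}[label=(B\arabic*)]
\item $\cA$ is a union of at most $4$ convex subposets, each of width less than $K$,
\item $\cB$ is a union of at most $5N$ convex subposets, each of width at most $\max\{N-K,1\}$,
\item every path crossing $\cS$ has a vertex $X$ with $X\in\cA$ or $\Inc(X)\subseteq\cA\cup\cB$.
\end{enumerate}

\begin{example}
Let $K\ge2$, and let $Z$ be a vertex in the middle layer of a full segment $\cS$ such that $w(\Inc(Z))<K$. A path crossing $\cS$ starts below $Z$ and ends above $Z$. It cannot step directly from a vertex smaller than $Z$ to a vertex larger than $Z$. Hence, $(\Inc(Z)\cup\{Z\},\varnothing)$ is a $K$-blocker of $\cS$. In general, no such vertex $Z$ exists.
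\end{example}

\subsection{Existence of blockers}

\begin{lemma}[Blocker Lemma]\label{lem:blocker}
For every $K\in\N$, every full segment has a $K$-blocker.
\end{lemma}

\begin{proof}
Let $\cS=\cL_{t+1}\cup\dots\cup\cL_{t+15}$, and let $\cS^\circ=\cL_{t+2}\cup\dots\cup\cL_{t+14}$. For vertices $Z$ and $Z'$ of $Q$, we write
\[
Z\prec Z'\quad\text{ if }\quad Z<Z'\ \text{ and }\ w(\Inc(Z,Z'))<K.
\]
If $Z'$ lies three layers above $Z$, then $Z<Z'$ and $\Inc(Z,Z')=\varnothing$, so $Z\prec Z'$. By picking one vertex from each of the layers $t+2$, $t+5$, $t+8$, $t+11$, and $t+14$, we see that $\cS^\circ$ contains vertices
\[
Z_0\prec Z_1\prec Z_2\prec Z_3\prec Z_4 .
\]
Among all such sequences in $\cS^\circ$, fix one for which the interval $[Z_0,Z_4]$ has the fewest vertices. Let
\[
\cA_\ell=\Inc(Z_{\ell-1},Z_\ell)\ \text{ for }\ell\in[4],\qquad \cA=\cA_1\cup\cA_2\cup\cA_3\cup\cA_4,\qquad \cB=[Z_0,Z_4].
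\]
Since $\cS^\circ$ is convex, $\cB\subseteq\cS$. Each vertex of $\cA$ is incomparable to a vertex of $\cS^\circ$, so $\cA\subseteq\cS$. Property (B1) follows from the definition of $\prec$ and Lemma \ref{lem:inc}~(i).

\medskip
\noindent\textbf{Claim 1:} The pair $(\cA,\cB)$ has property (B2).

\smallskip
\noindent\textit{Proof of Claim 1.}
There are no six vertices $Y_0\prec Y_1\prec\dots\prec Y_5$ in $\cB$. Indeed, in that case $[Y_0,Y_4]\subseteq\cB\setminus\{Y_5\}$, contradicting the choice of $Z_0,\dots,Z_4$.

By Theorem \ref{thm:dilworth}, $\cB$ is a union of at most $N$ non-empty chains. Let $\cD$ be one of them, and let $Y_0$ be its smallest vertex. Given $Y_\ell$, let $Y_{\ell+1}$ be the smallest vertex of $\cD$ with $Y_\ell\prec Y_{\ell+1}$, if there is one. This process stops at some $Y_q$ with $q\le4$. For $\ell<q$, let $Y'_\ell$ be the predecessor of $Y_{\ell+1}$ in $\cD$, and let $Y'_q$ be the largest vertex of $\cD$. The intervals $[Y_\ell,Y'_\ell]$, $0\le\ell\le q$, cover $\cD$ and are contained in $\cB$.

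If $Y_\ell=Y'_\ell$, then $[Y_\ell,Y'_\ell]$ has width $1$. Otherwise, $Y_\ell<Y'_\ell$, but $Y_\ell\prec Y'_\ell$ fails by construction. Thus, $w(\Inc(Y_\ell,Y'_\ell))\ge K$, and Lemma \ref{lem:inc}~(ii) gives $w([Y_\ell,Y'_\ell])\le N-K$. Taking all chains together, we obtain at most $5N$ such intervals, and their union is $\cB$. This proves Claim 1.

\medskip
\noindent\textbf{Claim 2:} The pair $(\cA,\cB)$ has property (B3).

\smallskip
\noindent\textit{Proof of Claim 2.}
By Lemma \ref{lem:inc}~(iii), for every vertex $U\notin\cA$ and every $\ell\in[4]$,
\begin{equation}\label{eq:either}
U\ge Z_{\ell-1}\quad\text{ or }\quad U\le Z_\ell .
\end{equation}
Consider a path that crosses $\cS$ and has no vertex in $\cA$. By Lemma \ref{lem:layers}~(ii), its first vertex is strictly smaller than $Z_1$, and its last vertex is strictly larger than $Z_1$. Let $X$ be the first vertex of the path with $X\ge Z_1$, and let $X'$ be the preceding vertex.

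Since $X'\not\ge Z_1$, (\ref{eq:either}) for $\ell=2$ gives $X'\le Z_2$. As $X\inc X'$, it follows that $X\not\ge Z_2$. Now (\ref{eq:either}) for $\ell=3$ gives $X\le Z_3$. Therefore,
\[
Z_1\le X\le Z_3 .
\]
Let $Y\in\Inc(X)\setminus\cA$. Then $Y\not\le Z_1$, so $Y\ge Z_0$ by (\ref{eq:either}) for $\ell=1$. Similarly, $Y\not\ge Z_3$, so $Y\le Z_4$ by (\ref{eq:either}) for $\ell=4$. Hence $Y\in\cB$. We conclude that $\Inc(X)\subseteq\cA\cup\cB$, which proves Claim 2 and the lemma.
\end{proof}

\section{Exact bound on the width Ramsey number}\label{sec:proof}

\subsection{Upper bound}

For posets $P$ and $Q$, the \textit{lexicographic product} $P[Q]$ has vertex set $P\times Q$, where $(X,Y)\le(X',Y')$ if either $X<X'$, or $X=X'$ and $Y\le Y'$. Its \textit{blobs} are the subposets $\{X\}\times Q$. For completeness, we include the argument of Kierstead and Trotter, stated for $r$ colors.

\begin{proposition}[Kierstead-Trotter \cite{KT}]\label{prop:blob}
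For non-empty posets $P_1,\dots,P_r$, there is a poset $Q$ of width $w(P_1)\cdots w(P_r)$ with $Q\to(P_1,\dots,P_r)$.
\end{proposition}

\begin{proof}
For $r=1$, take $Q=P_1$. For $r\ge2$, let $Q'$ be the poset obtained by induction for $P_2,\dots,P_r$, and let $Q=P_1[Q']$. An antichain of $Q$ is a union of antichains in blobs, where the blobs are indexed by an antichain of $P_1$. Thus, $w(Q)=w(P_1)w(Q')$. Fix a coloring $c\colon Q\to[r]$. If every blob has a vertex of color $1$, we find a copy of $P_1$ in color $1$. Otherwise, some blob is a copy of $Q'$ that uses only the colors $2,\dots,r$, and we apply $Q'\to(P_2,\dots,P_r)$.
\end{proof}

\subsection{Coloring with many blockers}

Fix $r\in\N$. For a vector $\bk=(k_1,\dots,k_r)\in\N^r$, let $\Pi(\bk)=k_1\cdots k_r$. A coloring $c\colon Q\to[r]$ is \textit{$(\bk,m)$-good} if for every $i\in[r]$, there is no copy of $T_{k_i,m}$ in color $i$. For $k_i=1$, this means that color $i$ is not used. By Lemma \ref{lem:comb}~(ii), a good coloring remains good if we increase $m$ or any entry of $\bk$. Let
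\[
m_N=(400r)^N N!\,.
\]

\begin{theorem}\label{thm:coloring}
Let $N\in\N$, and let $Q$ be a poset of width at most $N$. Then $Q$ has a $(\bk,m_N)$-good coloring for every $\bk\in\N^r$ with $\Pi(\bk)>w(Q)$.
\end{theorem}

\begin{proof}
We use induction on $N$, for all vectors $\bk$ simultaneously. The statement is trivial for the empty poset. If $w(Q)=1$, then $k_i\ge2$ for some $i$, and we give every vertex color $i$. This coloring is good, because $T_{k_i,m_N}$ is not a chain. This settles the case $N=1$.

Let $N\ge2$. Since $m_{N-1}\le m_N$, we can suppose that $w(Q)=N<\Pi(\bk)$. Let
\[
m=m_{N-1},\qquad s=22N,\qquad\text{and}\qquad M=180Nm .
\]
Using $2s+2\le45N$, \ $m+3\le4m$, \ $r+1\le2r$, and $M+3\le182Nm$, we see that
\begin{equation}\label{eq:constants}
M\ge(2s+2)(m+3)\qquad\text{and}\qquad m_N=400rNm\ge1+(r+1)(M+3).
\end{equation}
For $i\in[r]$, let $K_i=\Pi(\bk)/k_i$. If $k_i\ge2$, then
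\begin{equation}\label{eq:light}
\max\{N-K_i,1\}<(k_i-1)K_i .
\end{equation}
Indeed, $N-K_i<(k_i-1)K_i$ because $N<k_iK_i$. Moreover, $(k_i-1)K_i=1$ would imply $\Pi(\bk)=2$, contradicting $2\le N<\Pi(\bk)$.

\medskip
\noindent\textbf{Construction of the coloring.}
Partition $Q$ into segments $\cS_1,\cS_2,\dots$ as in Section \ref{sec:layers}. We say that $\cS_t$ is \textit{assigned} to the color $i\in[r]$ with $i\equiv t\pmod r$. Each segment is colored separately.

Let $\cS$ be a segment assigned to color $i$. If $\cS$ is full and $k_i\ge2$, let $(\cA,\cB)$ be a $K_i$-blocker of $\cS$, provided by Lemma \ref{lem:blocker}. Otherwise, let $\cA=\cB=\varnothing$. We list the following convex subposets of $\cS$:
\begin{itemize}
\item the at most $4$ subposets with union $\cA$ given by (B1),
\item the at most $5N$ subposets with union $\cB$ given by (B2), and
\item at most $15N$ subposets of width at most $N-1$ with union $\cS$, obtained by intersecting $\cS$ with the subposets from Lemma \ref{lem:layers}~(iii).
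\end{itemize}
The list has at most $20N+4\le s$ members. Partition $\cS$ into phases with respect to this list. By Lemma \ref{lem:phase}~(i), a phase is contained in every listed subposet that it meets. In particular, every phase has width at most $N-1$, so the induction hypothesis applies to it. Moreover, every phase $\cF$ falls into exactly one of the following cases.

\begin{description}
\item[Case 1: $\cF\subseteq\cA$.] Here $w(\cF)<K_i$. Let $\bk'$ be obtained from $\bk$ by replacing $k_i$ with $1$, so $\Pi(\bk')=K_i$. We choose a $(\bk',m)$-good coloring of $\cF$. Then no vertex of $\cF$ has color $i$.

\item[Case 2: $\cF\subseteq\cB\setminus\cA$.] Here $w(\cF)<(k_i-1)K_i$ by (B2) and (\ref{eq:light}). Let $\bk''$ be obtained from $\bk$ by replacing $k_i$ with $k_i-1$, so $\Pi(\bk'')=(k_i-1)K_i$. We choose a $(\bk'',m)$-good coloring of $\cF$. Then $\cF$ contains no copy of $T_{k_i-1,m}$ in color $i$.

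\item[Case 3: $\cF\cap(\cA\cup\cB)=\varnothing$.] Since $w(\cF)<\Pi(\bk)$, we can choose a $(\bk,m)$-good coloring of $\cF$.
\end{description}
This defines a coloring of $Q$. We show that it is $(\bk,m_N)$-good.

\medskip
\noindent\textbf{Claim 1:} The coloring of every segment is $(\bk,M)$-good.

\smallskip
\noindent\textit{Proof of Claim 1.}
In each of the three cases, the coloring of the phase is $(\bk,m)$-good. If a segment contained a copy of $T_{k_j,M}$ in color $j$ for some $j\in[r]$, then by Lemma \ref{lem:phase}~(ii) and (\ref{eq:constants}), one of its phases would contain a copy of $T_{k_j,m}$ in color $j$. This proves Claim 1.

\medskip
Assume for a contradiction that for some $i\in[r]$, there is a copy of $T_{k_i,m_N}$ in color $i$. If $k_i=1$, then Claim 1 says that color $i$ is not used. Hence, $k_i\ge2$. Let $X_1,\dots,X_{m_N}$ be the spine of this copy, and let $b=1+(r+1)(M+3)$. By (\ref{eq:constants}), $b\le m_N$. Note that $X_1,\dots,X_b$ is a path.

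\medskip
\noindent\textbf{Claim 2:} The path $X_1,\dots,X_b$ crosses a segment assigned to color $i$.

\smallskip
\noindent\textit{Proof of Claim 2.}
The $r+2$ vertices $X_{1+\ell(M+3)}$, $0\le\ell\le r+1$, form a chain from $X_1$ to $X_b$. If two of them were in the same segment, then by Lemma \ref{lem:comb}~(iii), this segment would contain a copy of $T_{k_i,M}$ in color $i$, contradicting Claim 1. Thus, the indices of their segments strictly increase. In particular, at least $r$ consecutive segments lie strictly between the segment of $X_1$ and the segment of $X_b$. One of them is assigned to color $i$, which proves Claim 2.

\medskip
Let $\cS$ be a segment as in Claim 2. It is full, and $k_i\ge2$, so it was colored using a $K_i$-blocker $(\cA,\cB)$. By Case 1, no vertex of $\cA$ has color $i$, so the path avoids $\cA$. Property (B3) now provides a spine vertex $X_a$ with $\Inc(X_a)\subseteq\cA\cup\cB$. The tooth $\cT_a$ is contained in $\Inc(X_a)$ and has color $i$, thus
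\[
\cT_a\subseteq\cB\setminus\cA .
\]
This tooth is a copy of $T_{k_i-1,m_N}$ in $\cS$, and $m_N\ge M$. By Lemma \ref{lem:phase}~(ii), it contains a copy of $T_{k_i-1,m}$ that lies in a single phase of $\cS$. That phase meets $\cB\setminus\cA$, so it was colored in Case 2, and it contains no copy of $T_{k_i-1,m}$ in color $i$. This is a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:multi} and \ref{thm:main} and Corollary \ref{cor:perm}}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Part (i) is Proposition \ref{prop:blob}. Together with Lemma \ref{lem:comb}~(i), it gives the upper bound in (ii). For the lower bound, let $\bk=(k_1,\dots,k_r)$, and let $Q$ be any poset of width less than $n=\Pi(\bk)$. By Theorem \ref{thm:coloring}, $Q$ has a $(\bk,m_n)$-good coloring. Since $m_n\le(400rn)^n\le m$, this coloring contains no copy of $T_{k_i,m}$ in color $i$ for any $i\in[r]$. Therefore, $\RW(T_{k_1,m},\dots,T_{k_r,m})\ge n$.
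\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:multi} with $r=2$ and $k_1=k_2=w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:perm}]
For a permutation $\sigma$, let $P_\sigma$ be the poset of the points $(a,\sigma(a))$, ordered componentwise. Its antichains correspond to decreasing subsequences, so $w(P_\sigma)=d(\sigma)$. Every poset of order dimension at most $2$ is isomorphic to some $P_\sigma$, and every subsequence of $\sigma$ that is order-isomorphic to $\pi$ gives a copy of $P_\pi$ in $P_\sigma$.

Let $n=w^r$ and $m=(400rn)^n$. By Lemma \ref{lem:comb}~(i), there is a permutation $\pi$ with $P_\pi\cong T_{w,m}$, and then $d(\pi)=w$. If $d(\sigma)<n$, then by Theorem \ref{thm:multi}~(ii), $P_\sigma$ has a coloring with $r$ colors and no monochromatic copy of $P_\pi$. Its color classes are the required subsequences.

For the second statement, let $\pi$ be any permutation with $d(\pi)=w$. Let $\pi[\tau]$ be obtained from $\pi$ by replacing each entry with a block of consecutive positions and consecutive values that is order-isomorphic to $\tau$. Let $\sigma_1=\pi$ and $\sigma_{j+1}=\pi[\sigma_j]$. Then $d(\sigma_r)=w^r$. In any coloring of $\sigma_r$ with $r\ge2$ colors, either each block contains an entry of color $1$, or some block uses only the remaining $r-1$ colors. By induction on $r$, some color class does not avoid $\pi$.
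\end{proof}

\section{Concluding remarks}

We determined the largest possible width Ramsey number of posets with prescribed widths, for any number of colors. The extremal combs depend on the number of colors $r$, and for $w\ge2$ this cannot be avoided. Marcus and Tardos \cite{MT} proved that for every permutation $\pi$ there is a constant $c_\pi$ such that any set of more than $c_\pi L$ points of $[L]^2$ contains points in distinct rows and columns that form the pattern $\pi$. The grid $[L]^2$, ordered componentwise, has width $L$. If $L>c_\pi r$, then the largest color class of any coloring of this grid with $r$ colors contains a copy of $P_\pi$. Consequently, the width Ramsey number of a \textit{fixed} comb is $O(r)$, although the maximum over all combs of width $w$ is $w^r$.

We made no attempt to optimize the size of the combs. Since $|T_{w,m}|\le(2m)^{w-1}$, the poset used for Theorem \ref{thm:main} has $2^{O(w^3\log w)}$ vertices. Our proof relies on its long spine, and it says nothing about small or flat posets.

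\begin{problem}
Are there posets $P$ of width $w$ with $\RW(P,P)=\Omega(w^2)$ whose size is polynomial in $w$? Are there such posets whose height is bounded independently of $w$?
\end{problem}

\end{document}
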